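\documentclass[leqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\mathrm{d}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Non-shearing congruences of null geodesics on Einstein manifolds}
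\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local form of every Lorentzian Einstein metric of dimension at least five that admits a twisting non-shearing congruence of null geodesics. Nothing is assumed about the Weyl tensor, the rank of the twist or the parity of the dimension. Either the metric is of Taub--NUT type over an almost K\"ahler--Einstein manifold, or the congruence is generated by a conformal Killing field and the metric is a Brinkmann wave or a warped product. We deduce a higher-dimensional form of the Goldberg--Sachs implication from vanishing shear to alignment, with all its exceptions. In dimension five there is a single twisting solution, a Ricci-flat plane wave.
\end{abstract}

\subjclass[2020]{Primary 53C50, 53C25; Secondary 53B30, 83C20}
\keywords{Optical geometries, congruences of null geodesics, Einstein metrics, Goldberg--Sachs theorem}

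\maketitle
\tableofcontents

\section{Introduction}

A null line distribution $K$ on a Lorentzian manifold of dimension $n+2$ is an \emph{optical structure} in the sense of Fino, Leistner and Taghavi-Chabert \cite{FLT}. When its integral curves are geodesics, its intrinsic torsion gives rise to three invariants: the expansion, the twist and the shear. In dimension four, the Goldberg--Sachs theorem \cite{GS} identifies the non-shearing congruences on an Einstein manifold with the repeated principal null directions of the Weyl tensor. The twisting ones carry a large family of solutions, among them the Kerr metric \cite{Kerr}, and that family has not been classified. This article solves the corresponding classification problem in every dimension greater than four.

Our main result, Theorem \ref{thm:main}, says that for $n\geq3$ an Einstein metric with a twisting non-shearing congruence of null geodesics is locally of the form
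\[
\wh g = 2\,\theta\,\d\rho - V(\rho)\,\theta^2 + (1+\rho^2)\,h\,, \qquad \theta=\d t+A\,.
\]
Here $h$ is a Riemannian metric on an $n$-manifold, $\tau=\frac12\d A$ is a closed and co-closed $2$-form of constant length on it, and $V$ is an explicit function. There are two families. In one, $\partial_\rho$ is proportional to a conformal Killing field, and $\tau$ may have any algebraic type. In the other, $(h,\tau)$ is almost K\"ahler--Einstein. In particular, a Killing field always exists, as in Birkhoff's theorem. It follows that on a connected Einstein manifold a non-shearing congruence either satisfies the tensorial condition that defines repeated principal null directions in dimension four, or belongs to the first family (Theorem \ref{thm:GS}). Exceptions to the first alternative occur in every dimension. Some of them have no Weyl aligned null direction at all, but this cannot happen in the Ricci-flat case.

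The non-twisting case has long been understood: it consists of the Robinson--Trautman spacetimes \cite{PO} and the Kundt spacetimes \cite{PZ}. In the twisting case, Ortaggio, Pravda and Pravdov\'a \cite{OPP07} showed that $K$ is never Weyl aligned in odd dimensions. In even dimensions, examples are provided by the Taub--NUT metrics \cite{BB,AC,AGSS} and the Fefferman--Einstein metrics \cite{Leitner,CG}. The closest earlier result is due to Taghavi-Chabert \cite{TC22}, see also \cite{TC23}. He found all solutions in even dimensions under the additional hypothesis $W(k,v,k,\cdot)=0$ for $k\in K$, $v\in K^\perp$, and they form our second family. That hypothesis makes the twist a complex structure and brings almost CR geometry into play. Without it the twist is an arbitrary skew-symmetric endomorphism with varying eigenvalues, and a different method is needed. The other implication of the Goldberg--Sachs theorem, from alignment to the optical invariants, is studied in \cite{DR,TC11,OPPR} and reviewed in \cite{OPP13}. We do not address it here. Our dichotomy has a Riemannian counterpart in the work of Pantilie and Wood \cite{PW} on harmonic morphisms with one-dimensional fibres.

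The article is organised in the following way. Section \ref{sec:optical} computes the Ricci tensor of an arbitrary non-shearing optical geometry. In Section \ref{sec:einstein}, part of the Einstein equations is reduced to a linear ordinary differential equation along the congruence and a quadratic constraint. Section \ref{sec:rigidity} contains the main step. We continue the solution to complex values of the parameter and show that the constraint forbids exponential growth on every branch, which forces the solution to be constant. The remaining equations are integrated in Section \ref{sec:class}, where examples are also given. Section \ref{sec:GS} treats the Goldberg--Sachs theorem, and Section \ref{sec:five} the five-dimensional case.

\section{Non-shearing optical geometries}\label{sec:optical}

\subsection{Twist and alignment}
Throughout, $(\mc M,\wh g)$ is a smooth time-oriented Lorentzian manifold of dimension $n+2$ with $n\geq3$. The distribution $K$ is tangent to a non-shearing congruence of null geodesics $\mc K$. This means that the flow of any generator $k$ preserves $K^\perp$ and the conformal class of the metric on the screen bundle $K^\perp/K$. Both therefore descend to the local leaf space $\ul{\mc M}$ \cite{FLT}.

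Juxtaposition of $1$-forms denotes the symmetric product. We use the conventions $\d\theta(X,Y)=X\theta(Y)-Y\theta(X)-\theta([X,Y])$ and $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The indices $i,j,p,q$ run from $1$ to $n$ and are summed when repeated. Tensors with two such indices are identified with matrices.

The \emph{twist} $\tau$ of $k$ is the $2$-form induced on the screen bundle by $\frac12\d\big(\wh g(k,\cdot)\big)$. As an endomorphism it is conformally invariant, and it is multiplied by $\varphi$ when $k$ is replaced by $\varphi k$. We write $|\tau|^2=-\tr\tau^2$, and call $\mc K$ \emph{twisting} if $\tau$ vanishes nowhere.

We consider three conditions on the Weyl tensor, each required for all $k\in K$ and $v,w\in K^\perp$:
\begin{align}
\wh g(W(k,v)k,v)&=0\,,\label{eq:W1}\\
W(k,v)k&=0\,,\label{eq:W2}\\
W(v,w)k&\in K\,.\label{eq:W3}
\end{align}
Each is implied by the next. Condition \eqref{eq:W1} says that $K$ is a \emph{Weyl aligned null direction} (WAND), and \eqref{eq:W3} that it is a \emph{multiple} WAND \cite{OPP13}. In dimension four, both \eqref{eq:W2} and \eqref{eq:W3} say that $K$ is a repeated principal null direction.

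\subsection{Adapted frames}
Choose a coframe $(\theta,\theta^i)$ on $\ul{\mc M}$ such that $\theta$ annihilates $K^\perp$ and $h=\theta^i\theta^i$ represents the conformal class of the screen bundle. Let $g$ be the metric conformal to $\wh g$ that agrees with $h$ on $K^\perp$, and let $k$ be the generator with $g(k,\cdot)=\theta$. A function $r$ with $k(r)=1$ identifies $\mc M$ locally with $I\times\ul{\mc M}$ for an interval $I$. Then
\begin{equation}\label{eq:g}
g=2\,\theta\,\lambda+h\,,\qquad \lambda=\d r+a_i\theta^i+b\,\theta\,,
\end{equation}
for some functions $a_i$ and $b$ on $I\times\ul{\mc M}$. A dot denotes $\partial_r$, and $\nabla$, $\dv$ and $\Ric$ refer to $g$.

Let $(X_0,X_i)$ be the frame dual to $(\theta,\theta^i)$, and write
\[
[X_i,X_j]=-2\tau_{ij}X_0+c_{ijp}X_p\,,\qquad [X_0,X_i]=-\beta_iX_0+m_{ij}X_j\,.
\]
Then $\tau_{ij}$ is the twist of $k$. Put $\gamma_{ijp}=\frac12(c_{ijp}-c_{jpi}+c_{pij})$, define $D_i\alpha_j=X_i\alpha_j-\gamma_{ijp}\alpha_p$, and extend $D$ to tensors by the Leibniz rule. We also set
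\[
S_{ij}=m_{(ij)}\,,\qquad N_{ij}=m_{[ij]}\,,\qquad s=\tr S\,,\qquad \delta_i=D_j\tau_{ij}\,.
\]
None of these quantities depends on $r$.

The frame of $\mc M$ dual to $(\lambda,\theta^i,\theta)$ is $k=\partial_r$, $e_i=X_i-a_ik$, $\ell=X_0-bk$. Its brackets are
\begin{align*}
[k,e_i]&=-\dot a_ik\,,& [e_i,e_j]&=-2\tau_{ij}\ell+c_{ijp}e_p-f_{ij}k\,,\\
[k,\ell]&=-\dot bk\,,& [\ell,e_i]&=-\beta_i\ell+m_{ij}e_j-f_ik\,,
\end{align*}
where $f_i=\d\lambda(\ell,e_i)$ and
\begin{equation}\label{eq:f}
f_{ij}=2b\,\tau_{ij}+f^0_{ij}-a_i\dot a_j+\dot a_ia_j\,,\qquad f^0_{ij}=D_ia_j-D_ja_i\,.
\end{equation}

\begin{lem}\label{lem:conn}
With $P=\frac12(\beta-\dot a)$ and $Q=\frac12(\beta+\dot a)$, the Levi-Civita connection of $g$ is given by
\begin{align*}
\nabla_kk&=0\,,& \nabla_ke_i&=\tau_{ij}e_j-Q_ik\,,\\
\nabla_{e_i}k&=\tau_{ij}e_j-P_ik\,,& \nabla_{e_i}e_j&=\gamma_{ijp}e_p-\tau_{ij}\ell+(S_{ij}-\tfrac12f_{ij})k\,,\\
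\nabla_\ell k&=Q_ie_i+\dot bk\,,& \nabla_\ell e_i&=(N_{ij}+\tfrac12f_{ij})e_j-Q_i\ell-f_ik\,,\\
\nabla_k\ell&=Q_ie_i\,,& \nabla_{e_i}\ell&=-(S_{ij}-\tfrac12f_{ij})e_j+P_i\ell\,,\\
\nabla_\ell\ell&=f_ie_i-\dot b\ell\,.
\end{align*}
In particular, $\dv k=0$, $\dv e_i=\gamma_{pip}-2Q_i$ and $\dv\ell=-s-\dot b$.
\end{lem}

\begin{proof}
These formulae define a metric connection, and the brackets above show that it is torsion-free.
\end{proof}

\subsection{The Ricci tensor}
Let $\mc R_{ij}$ be the symmetric part of
\[
X_p\gamma_{ijp}-X_i\gamma_{pjp}+\gamma_{ijp}\gamma_{qpq}-\gamma_{piq}\gamma_{qjp}+2(N\tau-\tau S)_{ij}\,.
\]
It does not depend on $r$.

\begin{prop}\label{prop:ric}
The metric \eqref{eq:g} satisfies
\begin{align*}
\Ric(k,k)&=|\tau|^2\,,\\
\Ric(e_i,k)&=\big(\tfrac12\ddot a-2\tau\dot a-\tau\beta+\delta\big)_i\,,\\
\Ric(e_i,e_j)&=\mc R_{ij}+2D_{(i}Q_{j)}-a_{(i}\ddot a_{j)}-2Q_iQ_j+2(\tau f)_{(ij)}\,.
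\end{align*}
Suppose that $a$, $\beta$, $\delta$ and $m$ vanish, and put $F=-b$. Then
\[
\Ric(k,\ell)=-\ddot F-|\tau|^2F\,,\qquad \Ric(e_i,\ell)=-X_i\dot F-2\tau_{ij}X_jF\,.
\]
If moreover $F$ depends on $r$ alone, then $\Ric(\ell,\ell)=|\tau|^2F^2$.
\end{prop}

\begin{proof}
We use the identity
\begin{equation}\label{eq:ricid}
\Ric(X,Y)=\dv(\nabla_XY)-X(\dv Y)-\tr(\nabla X\circ\nabla Y)\,.
\end{equation}
The first formula is immediate. For $(e_i,k)$, Lemma \ref{lem:conn} gives
\begin{align*}
\dv(\nabla_{e_i}k)&=X_j\tau_{ij}+\tau_{ij}\gamma_{pjp}-2(\tau Q)_i+\tfrac12\ddot a_i\,,\\
\tr(\nabla e_i\circ\nabla k)&=\tau_{jp}\gamma_{pij}-(\tau P)_i+(\tau Q)_i\,,
\end{align*}
and $\delta_i=X_j\tau_{ij}+\tau_{ij}\gamma_{pjp}-\tau_{jp}\gamma_{pij}$. For $(e_i,e_j)$ it suffices to compute modulo terms that are skew in $i,j$:
\begin{align*}
\dv(\nabla_{e_i}e_j)&\equiv X_p\gamma_{ijp}+\gamma_{ijp}(\gamma_{qpq}-2Q_p)\,,\\
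e_i(\dv e_j)&=X_i\gamma_{pjp}-2X_iQ_j+a_i\ddot a_j\,,\\
\tr(\nabla e_i\circ\nabla e_j)&\equiv\gamma_{piq}\gamma_{qjp}+2Q_iQ_j+2(\tau S-N\tau-\tau f)_{ij}\,.
\end{align*}
In the special case, $P=Q=0$, $f_{ij}=-2F\tau_{ij}$, $f_i=X_iF$ and $\dv\ell=\dot F$. The trace term in \eqref{eq:ricid} is then $|\tau|^2F$ for $(k,\ell)$, it is $\tau_{ij}X_jF-F\tau_{jp}\gamma_{pij}$ for $(e_i,\ell)$, and it is $\dot F^2-|\tau|^2F^2$ for $(\ell,\ell)$. The remaining formulae follow.
\end{proof}

\section{The Einstein equations}\label{sec:einstein}

We now assume that $\mc K$ is twisting and that $\wh\Ric=\Lambda\wh g$ for a constant $\Lambda$. If $\wh g=\sigma^{-2}g$, then
\begin{equation}\label{eq:conf}
\wh\Ric=\Ric+n\,\sigma^{-1}\nabla^2\sigma+\big(\sigma^{-1}\Delta\sigma-(n+1)\sigma^{-2}|\d\sigma|^2\big)g\,.
\end{equation}

\subsection{A normal form}
The normalisation of the twist below is taken from \cite{FLT}, and the conformal factor appears in \cite{TC22}.

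\begin{lem}\label{lem:normal}
The choices leading to \eqref{eq:g} can be made so that $k$ is future-pointing, $|\tau|^2=n$, $|r|<\frac\pi2$ and $\wh g=\sec^2r\;g$. With these conditions, $k$, $r$ and $g$ are uniquely determined by $(\wh g,K)$.
\end{lem}

\begin{proof}
Rescaling $\theta$ achieves the first two conditions, and these determine $k$. The $(k,k)$-component of \eqref{eq:conf} reads $\ddot\sigma+\sigma=0$. Hence $\sigma=C\cos(r-r_0)$ with $|r-r_0|<\frac\pi2$, for functions $C>0$ and $r_0$ on $\ul{\mc M}$. Replace $r$ by $r-r_0$ and $(\theta,h)$ by $C^{-2}(\theta,h)$, which does not change $k$. Finally, $n\tan r$ is the expansion of $k$ with respect to $\wh g$, so $r$ and $g$ are unique.
\end{proof}

We set
\[
\rho=\tan r\,,\qquad F=\tfrac12\,g^{-1}(\d r,\d r)=\tfrac12\,a\cdot a-b\,.
\]
By \eqref{eq:conf}, the Einstein equations are equivalent to
\begin{equation}\label{eq:E}
\Ric-n\rho\,\nabla^2r-n\,\d r^2=\chi\,g\,,
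\end{equation}
where $\chi=\Lambda(1+\rho^2)+\rho\,\Delta r+2\big(1+(n+1)\rho^2\big)F$.

\subsection{The equations on $K^\perp$}
Since $e_i(r)=-a_i$ and $\ell(r)=-b$, Lemma \ref{lem:conn} yields
\begin{align*}
\nabla^2r(k,k)&=0\,,&\nabla^2r(e_i,k)&=(\tau a+P)_i\,,\\
\nabla^2r(k,\ell)&=Q\cdot a-\dot b\,,&\nabla^2r(e_i,e_j)&=-D_{(i}a_{j)}+a_{(i}\dot a_{j)}-S_{ij}\,.
\end{align*}
Therefore
\begin{equation}\label{eq:chi}
\chi=\Lambda(1+\rho^2)+\rho\,\big(2\dot F-s-D_ia_i+\beta\cdot a\big)+2\big(1+(n+1)\rho^2\big)F\,.
\end{equation}
By Proposition \ref{prop:ric}, the $(e_i,k)$-component of \eqref{eq:E} is the linear equation
\begin{equation}\label{eq:ode}
\ddot a+(n\rho-4\tau)\,\dot a+2n(1-\rho\tau)\,a=\eta\,,\qquad \eta:=n\rho\beta+2\tau\beta-2\delta\,.
\end{equation}
In the $(e_i,e_j)$-component we substitute \eqref{eq:f} and use \eqref{eq:ode} to eliminate $\ddot a$. Writing $(u\odot w)_{ij}=u_{(i}w_{j)}$, we obtain
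\begin{equation}\label{eq:screen}
T+L+4b\,\tau^2=\chi\,1\,,
\end{equation}
where
\begin{align*}
T&=n\,a\odot a-2\,a\odot\tau\dot a-2\,\dot a\odot\tau a-\tfrac12\,\dot a\odot\dot a-2n\rho\,a\odot\tau a\,,\\
L_{ij}&=\mc R_{ij}+n\rho S_{ij}+D_{(i}(\beta+\dot a+n\rho a)_{j)}-\tfrac12\beta_i\beta_j-\beta_{(i}\dot a_{j)}-a_{(i}\eta_{j)}+2(\tau f^0)_{(ij)}\,.
\end{align*}
Thus $T$ is quadratic in $(a,\dot a)$. By contrast, $L$ is affine in $a$, $\dot a$ and their first derivatives along $\ul{\mc M}$, with coefficients that are affine in $\rho$.

\section{Rigidity along the congruence}\label{sec:rigidity}

Our goal in this section is to show that $\dot a=0$. The statement is local, so we take $\ul{\mc M}$ to be a coordinate ball on which all the data are bounded together with their derivatives. Its points are denoted by $x$.

\subsection{Branches}
In the variable $z=\e^{2\i r}$ we have $\partial_r=2\i z\,\partial_z$ and $\rho=\i(1-z)/(1+z)$. For fixed $x$, equation \eqref{eq:ode} therefore has rational coefficients. Its singular points are $z=0,-1,\infty$, and all three are regular. Consequently $a(x,\cdot)$ continues holomorphically along every path in $\C\setminus\{0,-1\}$, and the result depends smoothly on $x$. We parametrise the positive real axis by
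\[
z=\e^{-2y}\,,\qquad r=\i y\,,\qquad \rho=\i\tanh y\,,\qquad y\in\R\,.
\]

\begin{defn}
Fix a point of the arc $\e^{2\i I}$. A \emph{branch} of $a$ is a function of $(x,y)$ obtained by continuing $a$ along a path from that point to $z=1$, and then along the positive real axis.
\end{defn}

There are countably many branches. Scalar products are extended complex bilinearly, and a dot still means $\partial_r$.

We do not know in advance that $b$ is analytic in $r$, so we eliminate it. By \eqref{eq:screen},
\begin{equation}\label{eq:span}
T+L\in\operatorname{span}_\C\{1,\tau^2\}\,.
\end{equation}
Call $x$ \emph{exceptional} if $\tau^2=-\frac n{n-1}(1-e\otimes e)$ at $x$ for some real unit vector $e$. At such a point, \eqref{eq:screen} gives
\begin{equation}\label{eq:exc}
\chi=(T+L)(e,e)\,,\qquad 4n\,b=\tr(T+L)-n\chi\,.
\end{equation}
We use \eqref{eq:exc} to continue $\chi$, $b$ and $F$ at exceptional points. By the identity theorem, every branch satisfies \eqref{eq:span} at every $x$, and satisfies \eqref{eq:chi} at every exceptional $x$.

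\subsection{Growth of the branches}
Given a branch, let $\Psi=(a,\dot a,1)$ and
\[
\Gamma(x)=\limsup_{y\to+\infty}\,y^{-1}\log|\Psi(x,y)|\ \geq0\,.
\]
The first lemma allows us to neglect $L$, without any regularity assumption on the eigenvalues of $\tau$.

\begin{lem}\label{lem:baire}
If the set $\{\Gamma>0\}$ is not meagre, then it contains a point $x_0$ at which $\Psi$ and $\partial_x\Psi$ are $o(\e^{2\Gamma(x_0)y})$ as $y\to+\infty$.
\end{lem}

\begin{proof}
The vector $\Psi$ solves a linear system $\partial_y\Psi=M(x,y)\Psi$, in which $M$ and all its $x$-derivatives are bounded for $y\geq0$. By Gronwall's inequality and induction on $j$, there is a constant $c$, independent of $j$, such that $|\partial_x^j\Psi|\leq C_j\e^{cy}$ for all $j$.

For rational $p>0$ and $C\in\mathbf N$, let $Z_{p,C}$ be the closed set of those $x$ for which $|\Psi(x,y)|\leq C\e^{py}$ for all $y\geq0$. The countably many sets $Z_{p,C}\cap\{\Gamma>\frac34p\}$ cover $\{\Gamma>0\}$, so one of them is dense in some open ball. This ball lies in $Z_{p,C}$ and contains a point $x_0$ with $\Gamma(x_0)>\frac34p$.

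Taylor's formula gives the interpolation inequality
\[
|\varphi'(0)|\leq C_j'\big(\varepsilon^{-1}\sup|\varphi|+\varepsilon^{j-1}\sup|\varphi^{(j)}|\big)
\]
for smooth functions $\varphi$ on $[-\varepsilon,\varepsilon]$. Apply it along the coordinate lines through $x_0$, with $\varepsilon=\e^{-py/4}$, $y$ large and $(j-1)p\geq4c$. We obtain $\partial_x\Psi(x_0,y)=O(\e^{5py/4})$, and $\frac54p<2\Gamma(x_0)$.
\end{proof}

\begin{lem}\label{lem:growth}
For every branch, the set $\{\Gamma>0\}$ is meagre.
\end{lem}

\begin{proof}
Suppose not, and work at the point $x_0$ of Lemma \ref{lem:baire}. All asymptotics are for $y\to+\infty$, where $\rho\to\i$ and $\dot\rho\to0$.

\emph{Step 1: the leading term.} The matrix $\tau$ is diagonalisable, and its eigenvalues $\i\mu$ are imaginary. The non-zero ones occur in opposite pairs, so $|\tau|^2=n$ gives
\begin{equation}\label{eq:mu}
2\mu^2\leq n\,.
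\end{equation}
On the $\i\mu$-eigenspace, \eqref{eq:ode} is a scalar equation. Its exponents at $z=0$ are $\omega/2$, where
\begin{equation}\label{eq:ind}
\omega^2+n\omega-2n=\mu\,(4\omega+2n)\,.
\end{equation}
This quadratic has discriminant $n^2+8n+16\mu^2$, so its roots are real and distinct. Neither is $-n/2$, and so $\omega$ determines $\mu$.

By the method of Frobenius \cite[Chapter 4]{CL}, the homogeneous equation has a basis of solutions $z^{\omega/2}(1+o(1))$, one for each root. Since $\eta$ is holomorphic at $z=0$, the inhomogeneous equation has a solution that is $O(y^2)$. These expansions may be differentiated in $r$. As $\Gamma(x_0)>0$, it follows that
\[
\partial_r^ja=\e^{\i\omega r}\big((\i\omega)^ju+o(1)\big)\,,\qquad j=0,1,2\,,
\]
where $\omega=-\Gamma(x_0)<0$, $u\neq0$, $\tau u=\i\mu u$, and \eqref{eq:ind} holds.

Lemma \ref{lem:baire} and equation \eqref{eq:ode} show that $L$, $\dot L$ and $D_ia_i$ are $o(\e^{2\i\omega r})$. Substituting into $T$, we find
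\begin{equation}\label{eq:lead}
T+L=\e^{2\i\omega r}\big(\alpha\,u\otimes u+o(1)\big)\,,\qquad
\dot T+\dot L=\e^{2\i\omega r}\big(2\i\omega\alpha\,u\otimes u+o(1)\big)\,,
\end{equation}
with
\[
\alpha=n+\tfrac12\omega^2+\mu(4\omega+2n)=\tfrac12(\omega+2\mu)(2\omega+n)\,.
\]
The second expression for $\alpha$ follows from \eqref{eq:ind}.

\emph{Step 2: $\alpha\neq0$.} Otherwise $\omega=-2\mu$, so $\mu>0$, and \eqref{eq:ind} becomes $6\mu^2=n(2\mu+1)$. By \eqref{eq:mu} this forces $\mu\leq1$. Then $n=6\mu^2/(2\mu+1)\leq2$, contrary to our assumption.

\emph{Step 3: $x_0$ is exceptional.} By \eqref{eq:span}, \eqref{eq:lead} and Step 2, we have $u\otimes u=c_1+c_2\tau^2$ for some constants $c_1,c_2$. The right-hand side is diagonalisable, so $u\otimes u$ is not nilpotent, that is, $u\cdot u\neq0$. From $\i\mu\,u\cdot u=u\cdot\tau u=0$ we get $\mu=0$, and hence $c_1=u\cdot u\neq0$.

Now $u\otimes u$ has rank one and acts on $\ker\tau$ as the non-zero scalar $c_1$. So $\ker\tau$ is spanned by a real unit vector $e$, and $u=u_0e$. On $e^\perp$ we have $c_1+c_2\tau^2=0$, so $\tau^2$ is scalar there. Since $\tr\tau^2=-n$, the point $x_0$ is exceptional.

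\emph{Step 4: the trace.} Put $E=u_0^2\,\e^{2\i\omega r}$. From \eqref{eq:exc} and \eqref{eq:lead},
\[
\chi=(\alpha+o(1))E\,,\qquad F=(F_\infty+o(1))E\,,\qquad \dot F=(2\i\omega F_\infty+o(1))E\,,
\]
where $F_\infty=\frac12+\frac{n-1}{4n}\alpha$. The leading terms of \eqref{eq:chi} now give
\[
\alpha=-(4\omega+2n)\,F_\infty\,.
\]
Because $\mu=0$, we have $\alpha=n+\frac12\omega^2>0$. Also $\omega(\omega+n)=2n$ and $\omega<0$, so $\omega<-n$. Hence
\[
\alpha>2nF_\infty>\tfrac{n-1}2\,\alpha\geq\alpha\,,
\]
which is absurd.
\end{proof}

\subsection{Monodromy}
We call a function of $y\in\R$ \emph{subexponential} if it is $O(\e^{\varepsilon|y|})$ for every $\varepsilon>0$.

\begin{lem}\label{lem:unique}
For fixed $x$, equation \eqref{eq:ode} has at most one subexponential solution on the line $r=\i y$.
\end{lem}

\begin{proof}
Write the component in the $\i\mu$-eigenspace of the difference of two such solutions as $\e^{2\i\mu r}\varphi=\e^{-2\mu y}\varphi$. The homogeneous equation becomes $\ddot\varphi+n\rho\dot\varphi+(2n+4\mu^2)\varphi=0$, or
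\[
\varphi''-n\tanh y\;\varphi'-(2n+4\mu^2)\,\varphi=0\,,
\]
where a prime denotes $\partial_y$. Let $\nu>0$ satisfy $\nu(\nu+n)=2n+4\mu^2$. At either end of the line, a solution decays like $\e^{-\nu|y|}$ or grows like $\e^{(n+\nu)|y|}$. Since $n+\nu>2|\mu|$ and $\e^{-2\mu y}\varphi$ is subexponential, $\varphi$ decays at both ends. The equation prevents the real and imaginary parts of $\varphi$ from having a positive maximum or a negative minimum. Thus $\varphi=0$.
\end{proof}

\begin{prop}\label{prop:rigid}
The functions $a_i$ are independent of $r$. The forms $\theta^i$ can be chosen so that $a=\beta=\delta=0$.
\end{prop}

\begin{proof}
The data are real on the unit circle. So if $a(x,y)$ is a branch, then so is $\overline{a(x,-y)}$: it corresponds to the reflection of the path in that circle. By Lemma \ref{lem:growth} and Baire's theorem, there is a dense set of points $x$ at which every branch is subexponential in both directions.

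Fix such a point. By Lemma \ref{lem:unique} all branches coincide there, so $a(x,\cdot)$ is single-valued on $\C\setminus\{0,-1\}$. The singular points are regular, and hence $a(x,\cdot)$ is a rational function of $z$. Being subexponential, it has no pole at $0$ or $\infty$.

Near $z=-1$, put $\xi=r-\frac\pi2$, so that $\rho=-\xi^{-1}+O(\xi)$. A pole with leading term $\xi^{-j}u$, $j\geq1$, would contribute $j(j+1+n)\,\xi^{-j-2}u$ to \eqref{eq:ode}, and every other term would be $O(\xi^{-j-1})$. So there is no pole at $-1$ either, and $a(x,\cdot)$ is constant. By continuity, $\dot a=0$ everywhere.

We may therefore replace $\theta^i$ by $\theta^i+a_i\theta$, which makes $a=0$. Equation \eqref{eq:ode} in the new frame reads $n\rho\beta+2\tau\beta-2\delta=0$ for all $r\in I$. Hence $\beta=\delta=0$.
\end{proof}

\begin{rem}
For $n=2$, the coefficient $\alpha$ vanishes when $\mu=1$ and $\omega=-2$. This is where the argument breaks down in dimension four, as it must in view of the Kerr metric.
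\end{rem}

\section{Twisting non-shearing Einstein metrics}\label{sec:class}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $(\mc M,\wh g)$ be a Lorentzian manifold of dimension $n+2\geq5$ with $\wh\Ric=\Lambda\wh g$, and let $K$ be tangent to a twisting non-shearing congruence of null geodesics. Then every point has a neighbourhood that can be identified with an open subset of $\R^2_{(\rho,t)}\times\mc N$ in such a way that $K$ is spanned by $\partial_\rho$ and
\begin{equation}\label{eq:main}
\wh g=2\,\theta\,\d\rho-V(\rho)\,\theta^2+(1+\rho^2)\,h\,,\qquad\theta=\d t+A\,.
\end{equation}
Here $(\mc N,h)$ is a Riemannian $n$-manifold, $A$ is a $1$-form on $\mc N$, and $\tau=\frac12\d A$ is co-closed with $|\tau|^2=n$. Moreover, one of the following holds:
\begin{enumerate}
\item[(I)] $\displaystyle V=-\frac{\Lambda}{n+1}(1+\rho^2)$ and $\displaystyle\Ric^h=\frac{\Lambda}{n+1}\,(n\,h-2\tau^2)$;
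\item[(II)] $\tau^2=-1$, $\Ric^h=\ul\Lambda\,h$ for a constant $\ul\Lambda$, and
\begin{equation}\label{eq:V}
\rho\,\frac{\d V}{\d\rho}+\frac{(n-1)\rho^2-1}{1+\rho^2}\,V=\ul\Lambda-\Lambda(1+\rho^2)\,.
\end{equation}
\end{enumerate}
Conversely, any such data define an Einstein metric for which $\partial_\rho$ generates a twisting non-shearing congruence of null geodesics.
\end{thm}

\begin{proof}
Use the frame of Proposition \ref{prop:rigid}, so that $b=-F$. Equations \eqref{eq:screen} and \eqref{eq:chi} become
\begin{gather}
\mc R+n\rho S-4F\tau^2=\chi\,1\,,\label{eq:s1}\\
\chi=\Lambda(1+\rho^2)+\rho(2\dot F-s)+2\big(1+(n+1)\rho^2\big)F\,.\label{eq:s2}
\end{gather}
Put $F_*=-\frac{\Lambda}{2(n+1)}$.

\emph{Step 1: $S=0$.} Consider first a point $x$ where $\tau^2\neq-1$, so that $\tau^2$ is not scalar. The tracefree part of \eqref{eq:s1} shows that $F=F_0+F_1\rho$, with $F_0$ and $F_1$ independent of $r$. Then also $\chi=\chi_0+\chi_1\rho$. Since $\dot\rho=1+\rho^2$, the coefficients of $\rho^3$, $\rho^2$ and $\rho$ in \eqref{eq:s2} give in turn
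\[
F_1=0\,,\qquad F_0=F_*\,,\qquad\chi_1=-s\,.
\]
On the other hand, \eqref{eq:s1} now gives $nS=\chi_11$, whence $\chi_1=s$. Thus $S=0$ and $F=F_*$ at $x$.

Next consider a point where $\tau^2=-1$. There \eqref{eq:s1} shows that $S$ is scalar. Since $\beta=0$, the field $X_0$ preserves $\theta$, and hence $\d\theta$. That is,
\[
X_0\tau_{ij}=m_{ip}\tau_{pj}+m_{jp}\tau_{ip}\,.
\]
Contracting with $\tau_{ij}$ and using $|\tau|^2=n$ gives $\tr(S\tau^2)=0$. So $S=0$ here too.

\emph{Step 2: the base.} As $\mathcal L_{X_0}h=-2S=0$, the tensor $h$ descends to a metric on the local quotient $\mc N$ of $\ul{\mc M}$ by $X_0$. Writing $X_0=\partial_t$, we have $\theta=\d t+A$ for a $1$-form $A$ on $\mc N$, and $\d A=2\tau$. Choose the $\theta^i$ to be pulled back from $\mc N$. Then $m=0$, $D$ is the Levi-Civita connection of $h$, and $\mc R=\Ric^h$ by \eqref{eq:ricid}. The equation $\delta=0$ says that $\tau$ is co-closed.

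We have $\nabla^2r(k,\ell)=\dot F$ and $\nabla^2r(e_i,\ell)=X_iF$. By Proposition \ref{prop:ric}, the $(e_i,\ell)$- and $(k,\ell)$-components of \eqref{eq:E} are
\begin{gather}
X_i\dot F+n\rho X_iF+2\tau_{ij}X_jF=0\,,\label{eq:il}\\
\ddot F+n\rho\dot F+2nF+\chi=0\,.\label{eq:kl}
\end{gather}

\emph{Step 3: $F$ depends only on $r$.} On the open set where $\tau^2\neq-1$, we know that $F$ is constant. On the interior of its complement, \eqref{eq:s1} reads $\Ric^h=(\chi-4F)h$. By Schur's lemma, $\ul\Lambda:=\chi-4F$ is locally constant there. By \eqref{eq:s2},
\begin{equation}\label{eq:F}
2\rho\dot F+2\big((n+1)\rho^2-1\big)F=\ul\Lambda-\Lambda(1+\rho^2)\,.
\end{equation}
Applying $X_i$ shows that, for $\rho\neq0$, the vector $(X_i\dot F)$ is a multiple of $(X_iF)$. Contracting \eqref{eq:il} with $\tau_{ip}X_pF$ therefore gives $X_iF=0$. Since $[X_i,X_j]F=0$ and $\tau\neq0$, also $X_0F=0$. So $\d F\wedge\d r$ vanishes on a dense set, and hence everywhere.

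Put $V=2(1+\rho^2)F$. Then $\wh g=(1+\rho^2)g$ takes the form \eqref{eq:main}. If $\tau^2\neq-1$ somewhere on the connected manifold $\ul{\mc M}$, then $F=F_*$ identically. In that case $\chi=-2nF_*$, and \eqref{eq:s1} is the equation in (I). Otherwise $\tau^2=-1$ everywhere, and \eqref{eq:F} is equivalent to \eqref{eq:V}.

\emph{Step 4: the converse.} Given data as in (I) or (II), define $r=\arctan\rho$ and $F$ as above. The components of \eqref{eq:E} on $K^\perp$ hold by construction, and so does \eqref{eq:il}. The $(\ell,\ell)$-component holds because $\Ric(\ell,\ell)=nF^2$, $\nabla^2r(\ell,\ell)=0$ and $\d r(\ell)=F$. Differentiating \eqref{eq:s2} with $s=0$ gives
\[
\dot\chi-4\dot F=2\rho\,\big(\ddot F+n\rho\dot F+2nF+\chi\big)\,.
\]
In both cases $\chi-4F$ is constant, so \eqref{eq:kl} holds as well. The properties of the congruence can be read off from Lemma \ref{lem:conn}.
\end{proof}

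\begin{rem}
The $(\ell,\ell)$-component of \eqref{eq:E} was not used in deriving \eqref{eq:main}. So if $\wh\Ric=\Lambda\wh g+\Phi\,\theta^2$ for a function $\Phi$, then $\Phi=0$. In dimensions greater than four, a twisting non-shearing congruence cannot carry aligned pure radiation.
\end{rem}

\subsection{Examples}
A metric of type (I) with $\tau^2=-1$ is also of type (II). In type (I) the function $F$ is constant, so $k=\partial_r$ is a Killing field of $g$ and a conformal Killing field of $\wh g$. The metrics of this type belong to two classes introduced by Brinkmann \cite{Brinkmann}. To our knowledge, their congruences have not been considered before when $\tau^2\neq-1$.

\begin{exa}[Metrics of Taub--NUT type]
In type (II), $n$ is even and $(\mc N,h,\tau)$ is an arbitrary almost K\"ahler--Einstein manifold. The solutions of \eqref{eq:V} are rational functions, and any two differ by a multiple of the mass term $\rho(1+\rho^2)^{-n/2}$. These are the metrics of \cite{TC22}, and in the K\"ahler case those of \cite{BB,AC,AGSS}.
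\end{exa}

\begin{exa}[Brinkmann waves]\label{exa:wave}
In type (I) with $\Lambda=0$, the base is any Ricci-flat manifold with a non-zero closed and co-closed $2$-form of constant length, suitably normalised. The null Killing field $\partial_t$ is the $\wh g$-gradient of $\rho$, and so it is parallel.

For instance, let $h$ be the Euclidean metric and $A=\tau_{ij}x^i\d x^j$, where $\tau$ is any constant skew-symmetric matrix with $|\tau|^2=n$. Substituting $x=\cos r\;\e^{r\tau}\tilde x$ and absorbing an exact form into $\d t$ gives the plane wave
\begin{equation}\label{eq:pw}
\wh g=2\,\d\rho\,\d t+\frac{\tilde x\cdot(1+\tau^2)\tilde x}{(1+\rho^2)^2}\,\d\rho^2+\d\tilde x\cdot\d\tilde x\,.
\end{equation}
Thus twists of every algebraic type occur, in every dimension.
\end{exa}

\begin{exa}[Warped products]\label{exa:warp}
In type (I) with $\Lambda\neq0$, rescale $\wh g$ so that $\Lambda=\epsilon(n+1)$ with $\epsilon=\pm1$. Then
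\[
\wh g=\sec^2r\,(-\epsilon\,\d r^2+g_1)\,,\qquad g_1=\epsilon\,\big(\d(t+\epsilon r)+A\big)^2+h\,.
\]
By \eqref{eq:E}, the $(n+1)$-dimensional metric $g_1$ satisfies $\Ric^{g_1}=\epsilon n\,g_1$. It has a Killing field $\xi$ with $g_1(\xi,\xi)=\epsilon$.

Conversely, take any such pair $(g_1,\xi)$, Riemannian if $\epsilon=1$ and Lorentzian if $\epsilon=-1$. Then $\wh g$ is Einstein by \eqref{eq:conf}, and $k=\partial_r+\xi$ is a null Killing field of $g$. Its congruence is geodesic and non-shearing, and it is twisting because $\Ric(k,k)=n$. For each $n\geq4$, examples are given by the Einstein products $S^3\times S^{n-2}$ and $\mathrm{AdS}_3\times H^{n-2}$, with $\xi$ a Hopf field on the first factor.
\end{exa}

\section{The Goldberg--Sachs theorem}\label{sec:GS}

\subsection{Alignment of twisting congruences}
The screen component of the first formula below is known \cite{OPP07,TC22}.

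\begin{prop}\label{prop:weyl}
The metrics of Theorem \ref{thm:main} satisfy
\[
W(k,e_i)k=(1+\tau^2)_{ij}e_j\,,\qquad W(e_i,e_j)k=-(D_p\tau_{ij})\,e_p-2\dot F\tau_{ij}\,k\,.
\]
Hence \eqref{eq:W1} and \eqref{eq:W2} are each equivalent to $\tau^2=-1$, while \eqref{eq:W3} holds identically if and only if $\tau$ is a K\"ahler form for $h$.
\end{prop}

\begin{proof}
By \eqref{eq:E}, the Schouten tensor $\mathsf P$ of $g$ equals $\d r^2+\rho\nabla^2r$ up to a multiple of $g$. So $\mathsf P(k,k)=1$ and $\mathsf P(e_i,k)=0$. For $v,w\in K^\perp$,
\[
W(v,w)k=R(v,w)k-\mathsf P(w,k)\,v+\mathsf P(v,k)\,w\,.
\]
Lemma \ref{lem:conn} gives $R(k,e_i)k=(\tau^2)_{ij}e_j$ and
\[
R(e_i,e_j)k=(D_i\tau_{jp}-D_j\tau_{ip})\,e_p-2\dot F\tau_{ij}\,k\,.
\]
It remains to use $\d\tau=0$.
\end{proof}

In particular, the curvature hypothesis \eqref{eq:W2} of \cite{TC22} follows from the weaker condition \eqref{eq:W1}.

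\subsection{Arbitrary non-shearing congruences}
We now allow the twist to vanish. We use the following known fact: if a non-shearing congruence of null geodesics on an Einstein manifold is non-twisting, then \eqref{eq:W3} holds. This is proved in \cite{PO} where the expansion is non-zero, and in \cite[Proposition 2]{OPP07} where it vanishes identically. The general case follows by continuity.

\begin{thm}\label{thm:GS}
Let $(\mc M,\wh g)$ be a connected time-oriented Lorentzian Einstein manifold of dimension at least five, and let $K$ be tangent to a non-shearing congruence of null geodesics. Then at least one of the following holds:
\begin{enumerate}
\item $W(k,v)k=0$ for all $k\in K$ and $v\in K^\perp$, at every point of $\mc M$;
\item the twist vanishes nowhere, $K$ is spanned by a conformal Killing field, and $\wh g$ is of type \textup{(I)} near every point.
\end{enumerate}
If $\wh g$ is Ricci-flat, then in the second case $\mc M$ carries a parallel null vector field. Consequently, a Ricci-flat Lorentzian manifold with a non-shearing congruence of null geodesics always has a null line distribution satisfying \eqref{eq:W2}.
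\end{thm}

\begin{proof}
Let $\Omega$ be the open set where the twist is non-zero. By Lemma \ref{lem:normal}, $k$, $r$ and $F$ are globally defined on $\Omega$. Let $\Omega_0$ be the interior of the subset $\{F=F_*\}$ of $\Omega$. On $\Omega_0$ the metric is of type (I) and $k$ is a conformal Killing field.

Near any point of $\Omega$, the function $F$ depends on $r$ alone. By \eqref{eq:s2} and \eqref{eq:kl} it solves a regular second-order ordinary differential equation, of which $F_*$ is also a solution. So $\Omega_0$ is closed in $\Omega$.

Suppose that $\Omega_0$ is neither empty nor all of $\mc M$. Then there is a smooth curve $c\colon[0,1]\to\mc M$ with $c([0,1))\subset\Omega_0$ and $c(1)\notin\Omega_0$, and necessarily $c(1)\notin\Omega$. The $2$-jet of a conformal Killing field satisfies a linear ordinary differential equation along any curve, with coefficients determined by the metric and its curvature \cite{Geroch}. So $k$ is bounded along $c([0,1))$. However, let $k'$ be a future-pointing generator near $c(1)$, with twist $\tau'$. Then $k=\sqrt n\,|\tau'|^{-1}k'$ and $\tau'$ vanishes at $c(1)$, so $k$ is unbounded. This is a contradiction.

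If $\Omega_0=\mc M$, we are in the second case. If $\Omega_0$ is empty, then $\tau^2=-1$ on $\Omega$ by Step 1 of the proof of Theorem \ref{thm:main}. So \eqref{eq:W2} holds on $\Omega$ by Proposition \ref{prop:weyl}. It also holds on the interior of $\mc M\setminus\Omega$ by the fact recalled above, and hence everywhere.

Finally, if $\Lambda=0$ in the second case, the gradient of the global function $\rho$ is null and parallel by Example \ref{exa:wave}. It is annihilated by the curvature, which equals $W$, and so it satisfies \eqref{eq:W2}.
\end{proof}

Table \ref{tab} lists the possibilities. The example following it shows that the last assertion of Theorem \ref{thm:GS} does not extend to all Einstein metrics.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|l|}
\hline
Twist & Metric & $n$ & Alignment of $K$\\
\hline\hline
$\tau=0$ & Kundt or Robinson--Trautman & any & \eqref{eq:W3}\\
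$\tau^2=-1$, $D\tau=0$ & type (II), K\"ahler base & even & \eqref{eq:W3}\\
$\tau^2=-1$, $D\tau\neq0$ & type (II), non-K\"ahler base & even & \eqref{eq:W2}, not \eqref{eq:W3}\\
$\tau\neq0$, $\tau^2\neq-1$ & type (I) & any & not a WAND\\
\hline
\end{tabular}
\medskip
\caption{Non-shearing congruences on Einstein manifolds, $n\geq3$}\label{tab}
\end{table}

\begin{exa}[Metrics without aligned null directions]
In Example \ref{exa:warp}, take $\epsilon=1$ and let $g_1$ be the Einstein product $S^3\times S^{n-2}$, $n\geq4$. Every null direction is spanned by $l=\partial_r+u$ for a $g_1$-unit vector $u$. The Schouten tensor of $g$ is $\d r^2+\frac12g$. For a $g_1$-unit vector $v$ orthogonal to $u$, we therefore have
\[
g(W(l,v)l,v)=1-\mathrm{Sec}^{g_1}(u,v)\,.
\]
Each $u$ lies in a plane spanned by one vector from each factor, and such a plane has zero sectional curvature. So no null direction is a WAND. Thus, in every dimension at least six, there is an Einstein metric with a non-shearing congruence of null geodesics whose Weyl tensor is everywhere of the most general type~G.
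\end{exa}

\section{Five-dimensional case}\label{sec:five}

For $n\geq4$, Theorem \ref{thm:main} reduces the problem to Riemannian equations on the base, which have many solutions. For $n=3$ these equations can be solved completely.

\begin{thm}\label{thm:five}
A five-dimensional Lorentzian Einstein manifold with a twisting non-shearing congruence of null geodesics is Ricci-flat. It is locally isometric to the plane wave
\[
2\,\d\rho\,\d t+\frac{x_3^2-\frac12(x_1^2+x_2^2)}{(1+\rho^2)^2}\,\d\rho^2+\d x_1^2+\d x_2^2+\d x_3^2\,,
\]
and this metric does admit such a congruence.
\end{thm}

\begin{proof}
Since $n=3$ is odd, the metric is of type (I). The Hodge dual of $\tau$ is a constant multiple of a closed and co-closed unit $1$-form $e$, and $\tau^2=-\frac32(1-e\otimes e)$. With $c=\Lambda/4$, the equation in (I) becomes
\[
\Ric^h=c\,(6h-3\,e\otimes e)\,.
\]
The Bochner formula gives $|De|^2=-\Ric^h(e,e)=-3c$.

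The leaves of $\ker e$ are minimal surfaces with second fundamental form $De$. The sectional curvature of $h$ along them is $\frac{15}2c-3c$. By the Gauss equation, their Gauss curvature is $\frac92c-\frac12|De|^2=6c$.

Since $e$ is an eigenvector of $\Ric^h$, the Codazzi equation says that $De$ is the real part of a holomorphic quadratic differential on each leaf. If $c\neq0$, this differential has constant non-zero length, which forces the leaves to be flat. That contradicts the value $6c$.

Hence $\Lambda=0$, the metric $h$ is flat, and $\tau$ is parallel. We are in the situation of \eqref{eq:pw}, with $1+\tau^2=\mathrm{diag}(-\frac12,-\frac12,1)$.
\end{proof}

\end{document}
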